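\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dvec}{\boldsymbol{d}}
\newcommand{\xvec}{\boldsymbol{x}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\Gd}{\mathcal{G}_{\dvec}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{A short proof of the subgraph count formula\\
for dense random graphs with specified degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Greenhill, Isaev and McKay for the
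expected number of copies of a given graph in a dense random graph with
specified degrees. Like the original proof, it starts from McKay's estimate for
the probability of one labelled copy. The average over all labellings,
previously found by martingale theory and covariance calculations, is obtained
from a single identity for exchanging two entries of a permutation. We also
recover their formulae for spanning trees and induced subgraphs. All three
theorems retain their original hypotheses and error terms.
\end{abstract}

\section{Introduction}\label{s:intro}

For each $n$ in some infinite set, let $\dvec=(d_1,\ldots,d_n)$ be a graphical
sequence. We write $G\sim\Gd$ when $G$ is chosen uniformly among the simple
graphs on $[n]=\{1,\ldots,n\}$ with degree sequence $\dvec$. Put
\[
 d=\frac1n\sum_{j=1}^n d_j,\qquad \lambda=\frac{d}{n-1},\qquad
 R=\frac1n\sum_{j=1}^n(d_j-d)^2,\qquad \delta=\max_j\,\abs{d_j-d},
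\]
and $A=\lambda(1-\lambda)$. Given constants $\eta\in(0,\frac12)$ and $\eps>0$,
the sequences of interest are those with
\begin{equation}\label{range}
 \delta\le n^{1/2+\eps}\qquad\text{and}\qquad
 \min\{\lambda,1-\lambda\}\ge\frac{1}{6\eta^2\log n}.
\end{equation}
In particular, $1/A=O(\log n)$. Asymptotics are as $n\to\infty$, implied
constants depend at most on $\eta$ and $\eps$, and outside Section~\ref{s:exp}
we assume that $n$ is large.

Let $H$ be a graph on $[n]$ with $m$ edges, degrees $h_1,\ldots,h_n$ and
automorphism group $\Aut(H)$, and let $\mu_t=\frac1n\sum_j h_j^t$. Denote by
$N_{\dvec}(H)$ the number of spanning subgraphs of $G\sim\Gd$ isomorphic to~$H$.
Our main purpose is to give a simple proof of the following result of Greenhill,
Isaev and McKay~\cite[Theorem~1.1]{GIM}.

\begin{thm}\label{main}
For each $\eta\in(0,\frac12)$ there exists $\eps_1(\eta)>0$ with the following
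property. Fix $\eps\in(0,\eps_1(\eta)]$, let $\dvec$ satisfy~\eqref{range}, and
let $H$ satisfy
\begin{equation}\label{Hrange}
 m\le n^{1+2\eps},\qquad \max_j h_j\le n^{1/2+\eps},\qquad
 \frac{\delta^3\mu_3}{\lambda^3n^2}\le n^{-1/2+\eta}.
\end{equation}
Then
\begin{align*}
 \E N_{\dvec}(H)=\frac{n!}{\abs{\Aut(H)}}\,\lambda^m\exp\biggl(&
  \frac{1-\lambda}{4\lambda}(\mu_1^2+2\mu_1-2\mu_2)
  -\frac{R}{2\lambda^2n}(\mu_1^2+\mu_1-\mu_2)\\
 &-\frac{1-\lambda^2}{6\lambda^2n}\,\mu_3
  -\frac{1-\lambda}{\lambda n^2}\sum_{jk\in E(H)}h_jh_k
  +O(n^{-1/2+\eta})\biggr).
\end{align*}
\end{thm}

When $\dvec$ is regular, all placements of $H$ are equally likely, and the
formula is due to McKay~\cite{McKay}. A bipartite analogue for irregular degrees
and semiregular $H$ was found by Greenhill and McKay~\cite{GM}. The proof of
Theorem~\ref{main} occupies Sections~\ref{s:exp} and~\ref{s:copies}.

The last two sections, which are not needed for Theorem~\ref{main}, deal with
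the other two main results of~\cite{GIM}. The first of these
is~\cite[Theorem~1.4]{GIM}. In Section~\ref{s:trees} we deduce it from
Theorem~\ref{main}.

\begin{thm}\label{trees}
For each $\eta\in(0,\frac12)$ there exists $\eps_2(\eta)>0$ with the following
property. If $\eps\in(0,\eps_2(\eta)]$ is fixed and $\dvec$
satisfies~\eqref{range}, then the number of spanning trees of $G\sim\Gd$ has
expectation
\[
 n^{n-2}\lambda^{n-1}\exp\biggl(-\frac{1-\lambda}{2\lambda}
  -\frac{R}{2\lambda^2n}+O(n^{-1/2+\eta})\biggr).
\]
\end{thm}

Now let $H^{[r]}$ be a graph on $[r]$ with $m$ edges and degrees
$h_1,\ldots,h_r$. Put $\xi_j=h_j-\lambda(r-1)$ and
$\omega_t=\sum_{j=1}^r\xi_j^t$, and let $\widetilde N_{\dvec}(H^{[r]})$ count the
induced subgraphs of $G\sim\Gd$ isomorphic to $H^{[r]}$. The next statement
is~\cite[Theorem~1.5]{GIM}, and is proved in Section~\ref{s:induced}.

\begin{thm}\label{induced}
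For each $\eta\in(0,\frac12)$ there exists $\eps_3(\eta)>0$ with the following
property. Fix $\eps\in(0,\eps_3(\eta)]$, let $\dvec$ satisfy~\eqref{range}, and
let $H^{[r]}$ satisfy
\begin{equation}\label{Irange}
 r\le n^{1/2+\eps},\qquad
 \frac{\delta^3}{A^3n^3}\sum_{j=1}^r\abs{\xi_j}^3\le n^{-1/2+\eta}.
\end{equation}
Then
\[
 \E\widetilde N_{\dvec}(H^{[r]})=\frac{r!}{\abs{\Aut(H^{[r]})}}\binom nr
 \lambda^m(1-\lambda)^{\binom r2-m}
 \exp\bigl(\Lambda_0+\Lambda_1+\Lambda_2+O(n^{-1/2+\eta})\bigr),
\]
where
\begin{align*}
 \Lambda_0&=-\frac{\omega_2}{2An}+\frac{R\,\omega_2}{2A^2n^2},\\
 \Lambda_1&=\frac{r^2}{2n}+\frac{(1-2\lambda)\omega_1}{2An}
   -\frac{\omega_1^2}{4An^2}-\frac{r^2R}{2An^2}-\frac{r\omega_2}{2An^2}
   -\frac{(1-2\lambda)\omega_3}{6A^2n^2}=O(n^{4\eps}\log^2n),\\
 \Lambda_2&=-\frac{(1-2\lambda)R\,\omega_1}{2A^2n^2}
   -\frac{r\omega_1\sum_{j=1}^n(d_j-d)^3}{2A^2n^4}=O(n^{-1/3+\eta/3+4\eps}).
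\end{align*}
\end{thm}

\subsection{Outline of the argument}

We begin as in~\cite{GIM}. McKay~\cite{McKay} estimated the probability of a
single labelled copy of $H$ as $\lambda^m$ times the exponential of a quadratic
polynomial in the degrees. The problem solved in~\cite{GIM} is to average this
exponential over all permutations of the degrees. The polynomial can vary by a
power of $n$ from one permutation to another.

The solution in~\cite{GIM} rests on the second-order theorem of Isaev and
McKay~\cite{IM} for exponentials of martingales. To apply it, the authors bound
conditional diameters for the Doob martingale of a permutation in terms of
second differences, estimate those differences for the polynomial at hand, and
find its variance from the covariances of its terms.

We replace all of these steps by Lemma~\ref{key}. To estimate $\log\E e^F$, it
suffices to know the \emph{mean} of $F$ when permutations are weighted by
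$e^{tF}$, for $0\le t\le1$. That mean involves only one or two entries of the
permutation at a time. We find it by exchanging an entry with each of the others
and averaging, using the fact that a sum over all entries is not random. The
lemma is proved from first principles, so McKay's estimate is the only result
quoted in the proof of Theorem~\ref{main}. The martingale estimates
of~\cite{GIM} apply to general complex functions; we neither use nor reprove
them.

The ingredients have precedents. The additive part of our function $F$ is
Hoeffding's permutation statistic~\cite{Hoeffding}, and studying it by a random
transposition belongs to Stein's method of exchangeable pairs~\cite{Stein}. The
closest argument that we know is that of Chatterjee~\cite{Chatterjee}, who used
this pair to bound the derivative of the moment generating function. Chen, Fang
and Shao~\cite{CFS} obtained moderate deviation asymptotics for the same
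statistic, with an error governed by the largest summand. Here we need a
separate bound for each summand, and we must allow interactions between entries.
Permutations differing by a transposition were also paired in~\cite{GM}. The
weights $b_j$ in our applications are modelled on the difference bounds
in~\cite{GIM}, and Section~\ref{s:trees} follows the plan used by
McKay~\cite{McKay} for regular graphs.

\section{Exponential averages over permutations}\label{s:exp}

Let $n\ge2$, and let $\xvec=(x_1,\ldots,x_n)\in[-\delta,\delta]^n$ have sum zero.
Let $\X=(X_1,\ldots,X_n)$, where $X_j=x_{\sigma(j)}$ for a uniformly random
permutation $\sigma$ of $[n]$. For a real function $u$, write
\[
 \norm u=\max_i\,\abs{u(x_i)},\qquad \av u=\frac1n\sum_{i=1}^n u(x_i),\qquad
 \var(u)=\av{u^2}-\av u^2.
\]
The implied constants in this section are absolute.

\begin{lemma}\label{key}
Let $u_1,\ldots,u_n$ be real functions, let $(q_{jk})$ be a real symmetric matrix
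with zero diagonal, and put
\[
 F(\X)=\sum_j u_j(X_j)+\sum_{j<k}q_{jk}X_jX_k.
\]
Suppose that $b_1,\ldots,b_n\in[1/n,1]$ satisfy $\norm{u_j}\le b_j$ and
$\delta^2\sum_k\abs{q_{jk}}\le b_j^2$ for every~$j$. Then
\[
 \log\E e^{F(\X)}=\sum_j\av{u_j}+\tfrac12V+O(B),
\]
where $B=\sum_j b_j^3$ and
\begin{equation}\label{Vdef}
 V=\frac1{2n}\sum_{j,k}\var(u_j-u_k)
  =\sum_j\var(u_j)-\frac1n\var\Bigl(\sum_j u_j\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
After subtracting constants, we may assume that $\av{u_j}=0$ and
$\norm{u_j}\le2b_j$. We also add $\frac1n\sum_k b_k$ to every $b_j$. By convexity
this multiplies $B$ by at most~$8$, and afterwards $b_j\le2$ and
$\frac1n\sum_k b_k\le2b_j$ for all~$j$.

For $0\le t\le1$, define the weighted expectation
$\E_tZ=\E[Ze^{tF(\X)}]/\E e^{tF(\X)}$. The derivative of $\log\E e^{tF(\X)}$ is
$\E_tF(\X)$, so it suffices to prove that
\begin{equation}\label{goal}
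 \E_tF(\X)=tV+O(B).
\end{equation}

Let $\X^{jk}$ be $\X$ with entries $j$ and $k$ exchanged (so $\X^{jj}=\X$), and
let $D_{jk}=F(\X^{jk})-F(\X)$. Since $\X^{jk}$ and $\X$ have the same unweighted
distribution, every function $\Phi$ satisfies
\begin{equation}\label{swap}
 \E_t\Phi(\X)=\E_t\bigl[\Phi(\X^{jk})\,e^{tD_{jk}}\bigr].
\end{equation}
Put $w_{jk}=u_j-u_k$. The exchange adds $w_{jk}(X_k)-w_{jk}(X_j)$ to the first
sum in $F$ and alters the second by at most $2(b_j^2+b_k^2)$. Hence
\begin{equation}\label{taylor}
 e^{tD_{jk}}=1+t\bigl(w_{jk}(X_k)-w_{jk}(X_j)\bigr)+O(b_j^2+b_k^2)
  =1+O(b_j+b_k).
\end{equation}
We apply~\eqref{swap} twice, once with each of these estimates.

First let $j\ne\ell$ and take $\Phi(\X)=\phi(X_j)\psi(X_\ell)$, for any functions
$\phi,\psi$. The cruder estimate gives, for $k\ne\ell$,
\[
 \E_t[\phi(X_j)\psi(X_\ell)]=\E_t[\phi(X_k)\psi(X_\ell)]
  +O\bigl((b_j+b_k)\norm\phi\,\norm\psi\bigr).
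\]
For $k=\ell$ the two expectations differ by at most $2\norm\phi\,\norm\psi$.
Average over $k\in[n]$. As $\frac1n\sum_k\phi(X_k)=\av\phi$ for every
permutation, and $1/n\le b_j$, we obtain
\begin{equation}\label{pair}
 \E_t[\phi(X_j)\psi(X_\ell)]=\av\phi\,\E_t\psi(X_\ell)
  +O\bigl(b_j\norm\phi\,\norm\psi\bigr).
\end{equation}
In particular $\E_t[X_jX_\ell]=O(b_j\delta^2)$, so the second sum in $F$
contributes $O\bigl(\sum_j b_j\,\delta^2\sum_\ell\abs{q_{j\ell}}\bigr)=O(B)$ to
$\E_tF(\X)$.

Next take $\Phi(\X)=u_j(X_j)$. The finer estimate in~\eqref{taylor} gives
\begin{align*}
 \E_tu_j(X_j)-\E_tu_j(X_k)
 &=t\,\E_t\bigl[u_j(X_k)w_{jk}(X_k)-u_j(X_k)w_{jk}(X_j)\bigr]+O(b_j^3+b_k^3)\\
 &=t\,\av{u_jw_{jk}}+O(b_j^3+b_k^3).
\end{align*}
The second line is trivial for $k=j$. Otherwise it follows from~\eqref{pair} at
positions $(k,j)$, with $(\phi,\psi)=(u_jw_{jk},1)$ and with
$(\phi,\psi)=(u_j,w_{jk})$; both errors are $O(b_kb_j(b_j+b_k))$. Average over
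$k$, noting that $\sum_k u_j(X_k)=0$, and then sum over~$j$. The result is
\[
 \E_t\sum_j u_j(X_j)=\frac tn\sum_{j,k}\av{u_j(u_j-u_k)}+O(B)=tV+O(B),
\]
which proves~\eqref{goal}.
\end{proof}

\section{Copies of a given graph}\label{s:copies}

From now on $x_j=d_j-d$ and $\zeta=n^{-1/2+\eta}$. Functions are written in the
variable $y$, so that $\av y=0$ and $\av{y^2}=R$. Let $P(H)$ be the probability
that $G\sim\Gd$ contains the labelled graph~$H$.

\begin{thm}[{McKay~\cite[Theorem~2.1]{McKay}}]\label{mckay}
For each $\eta\in(0,\frac12)$ there exists $\eps_0(\eta)>0$ with the following
property. If $\eps\in(0,\eps_0(\eta)]$ is fixed, $\dvec$ satisfies~\eqref{range},
and $H$ satisfies the first two conditions in~\eqref{Hrange}, then
\[
 P(H)=\lambda^m\exp\biggl(C+\sum_{j=1}^n u_j(x_j)
   -\frac1{An^2}\sum_{jk\in E(H)}x_jx_k+O(\zeta)\biggr),
\]
where
\begin{align*}
 C&=\frac{1-\lambda}{4\lambda}(\mu_1^2+2\mu_1-2\mu_2)
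   -\frac{1-\lambda^2}{6\lambda^2n}\,\mu_3
   -\frac{1-\lambda}{\lambda n^2}\sum_{jk\in E(H)}h_jh_k,\\
 u_j(y)&=\frac{h_jy}{\lambda n}+\frac{h_jy\,(h_j-y)}{2\lambda^2n^2}
   +\frac{y}{\lambda n^2}\sum_{k:\,jk\in E(H)}h_k.
\end{align*}
\end{thm}

McKay writes the exponent in the variables $x_j+\lambda h_j$, and we have only
multiplied it out. His constants $a,b$ may be taken as any $a\in(2\eta^2,\eta)$
and $b=\frac12-\eta$. The error is uniform in $\dvec$ and $H$, because the
theorem can be applied to the worst admissible pair for each~$n$.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\eps_1(\eta)=\min\{\eps_0(\eta),\eta/6\}$. Let $\bar P(H)$ be the average
of $P$ over the $n!$ relabellings of $H$, so that
$\E N_{\dvec}(H)=n!\,\bar P(H)/\abs{\Aut(H)}$. Relabelling $H$ amounts to
permuting the degrees of~$G$. Hence Theorem~\ref{mckay} gives
\begin{equation}\label{reduce}
 \bar P(H)=\lambda^me^{C+O(\zeta)}\,\E e^{F(\X)},
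\end{equation}
where $F$ is as in Lemma~\ref{key}, with $q_{jk}=-1/(An^2)$ for $jk\in E(H)$ and
$q_{jk}=0$ otherwise.

Put $a_j=h_j/(\lambda n)$, $\rho=n^{-1/2+2\eps}$ and $b_j=\delta a_j+\rho$.
By~\eqref{Hrange},
\[
 B\le\frac{4\delta^3\mu_3}{\lambda^3n^2}+4n\rho^3\le8\zeta,
\]
so $1/n\le b_j\le1$. Since $\delta$ and all the $h_k$ are at most $n^{1/2+\eps}$,
both $\norm{u_j-a_jy}$ and $\delta^2\sum_k\abs{q_{jk}}$ are
$O(\delta a_j\,n^{-1/2+\eps}\log n)$. They are therefore at most
$\delta a_j\rho\le\min\{\rho,b_j^2\}$. This verifies the hypotheses of
Lemma~\ref{key}. It also shows that
$\var(u_j-u_k)=R(a_j-a_k)^2+O(b_j^3+b_k^3)$, whence
\[
 V=\frac R{2n}\sum_{j,k}(a_j-a_k)^2+O(B)
  =\frac{R(\mu_2-\mu_1^2)}{\lambda^2n}+O(\zeta).
\]
Finally $\sum_j\av{u_j}=-R\mu_1/(2\lambda^2n)$, so the lemma yields
\[
 \log\E e^{F(\X)}=-\frac{R}{2\lambda^2n}(\mu_1^2+\mu_1-\mu_2)+O(\zeta).
\]
Substitution in~\eqref{reduce} proves the theorem.
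\end{proof}

\section{Spanning trees}\label{s:trees}

By Cayley's formula, the expected number of spanning trees is
$n^{n-2}\,\E\bar P(T)$, where $T$ is a uniformly random tree on $[n]$.
Theorem~\ref{main} has already averaged over the labellings, so it remains to
control the second moment of the degrees of $T$ and to discard trees with a large
degree.

\begin{proof}[Proof of Theorem~\ref{trees}]
Take $\eps_2(\eta)=\eps_1(\eta)$, and put
\[
 K=\lceil n^\eps\rceil,\qquad
 \gamma=-\frac{1-\lambda}{2\lambda}-\frac{R}{2\lambda^2n},\qquad
 \theta=\frac{R}{2\lambda^2n}-\frac{1-\lambda}{2\lambda}=O(n^{3\eps}).
\]
A forest $H$ on $[n]$ with maximum degree at most $K$ has $\mu_1\le2$ and
$\mu_3\le2K^2$. It therefore satisfies~\eqref{Hrange}, and the terms involving
$\mu_3$ and $\sum h_jh_k$ in Theorem~\ref{main} are $O(\zeta)$. Expanding the
other terms about $(\mu_1,\mu_2)=(2,5)$ gives
\begin{equation}\label{forest}
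 \bar P(H)=\lambda^m\exp\bigl(\gamma+\theta(\mu_2-5)
   +O(n^{3\eps}(2-\mu_1)+\zeta)\bigr).
\end{equation}

Now let $h_1,\ldots,h_n$ be the degrees of $T$, and define
\[
 s=\sum_{j:\,h_j>K}h_j,\qquad M=\frac1n\sum_j\min\{h_j,K\}^2,\qquad
 W=e^{\theta(M-5)},\qquad z=\frac2\lambda.
\]
Delete from $T$ every edge that meets a vertex of degree greater than~$K$. At
most $s$ edges are lost, so the remaining forest $H$ has $2-\mu_1\le2(s+1)/n$ and
$\abs{\mu_2-M}\le4Ks/n$. As $\bar P(T)\le\bar P(H)$, it follows
from~\eqref{forest} that
\begin{equation}\label{treebound}
 \bar P(T)\le\lambda^{n-1}e^{\gamma+O(\zeta)}\,Wz^s,
 \qquad\text{with equality if $s=0$.}
\end{equation}

The Pr\"ufer code of $T$ consists of $n-2$ independent uniform elements of $[n]$,
among which $j$ occurs $h_j-1$ times~\cite{Moon}. For $J\subseteq[n]$, the
probability that $h_j=i_j+1$ for all $j\in J$ is thus at most
$\prod_{j\in J}\binom{n-2}{i_j}n^{-i_j}\le\prod_{j\in J}1/i_j!$. Summing over the
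possible sets of vertices of degree greater than $K$, and over their degrees, we
get
\begin{equation}\label{tail}
 \E\bigl[z^{2s}\mathbf 1_{s>0}\bigr]
 \le\biggl(1+\sum_{i\ge K}\frac{z^{2i+2}}{i!}\biggr)^{\!n}-1=O(n^{-2}),
\end{equation}
because $z=O(\log n)$ and $K\ge n^\eps$. In particular $\Prob(s>0)=O(n^{-2})$.
Since $h_j-1$ is binomial, $\E h_j^2=5+O(1/n)$. Also
$M\le\frac1n\sum_jh_j^2\le2n$, with equality in the first step when $s=0$. Hence
$\E M=5+O(1/n)$.

The bounded differences inequality~\cite{McDiarmid} says that if $M$ is a
function of at most $n$ independent variables, each of which can change it by at
most $c$, then $\Prob(\abs{M-\E M}\ge v)\le2e^{-2v^2/(nc^2)}$ for $v>0$. For the
Pr\"ufer code we can take $c=2K/n$. Integrating the tail bound gives
\[
 \E e^{2\abs\theta\,\abs{M-\E M}}=1+O(\abs\theta Kn^{-1/2})=1+O(\zeta).
\]
Thus $\E W=1+O(\zeta)$ and $\E W^2=O(1)$. By~\eqref{tail} and the Cauchy--Schwarz
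inequality, $\E[Wz^s\mathbf 1_{s>0}]=O(1/n)$. As $z\ge1$, this also gives
$\E[W\mathbf 1_{s=0}]=1+O(\zeta)$. Taking expectations in~\eqref{treebound}, we
conclude that $\E\bar P(T)=\lambda^{n-1}e^{\gamma+O(\zeta)}$.
\end{proof}

\section{Induced subgraphs}\label{s:induced}

Here the input is McKay's companion to Theorem~\ref{mckay}, again with the terms
of the exponent regrouped. The constant $\eps_0(\eta)$ can be chosen to serve for
both theorems.

\begin{thm}[{McKay~\cite[Theorem~2.4]{McKay}}]\label{mckayind}
Fix $\eta\in(0,\frac12)$ and $\eps\in(0,\eps_0(\eta)]$. If $\dvec$
satisfies~\eqref{range} and $r\le n^{1/2+\eps}$, then $G\sim\Gd$ induces
$H^{[r]}$ on $[r]$ with probability
\[
 \lambda^m(1-\lambda)^{\binom r2-m}
 \exp\bigl(C'+L(\xvec)-S(\xvec)^2+O(\zeta)\bigr).
\]
Here $C'$ is $\Lambda_0+\Lambda_1$ with the two terms containing $R$ omitted,
$L(\xvec)=\sum_{j\le r}u_j(x_j)$ and $S(\xvec)=\sum_{j\le r}v(x_j)$, where
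\begin{gather*}
 u_j(y)=\frac{\xi_jy}{An}
   \biggl(1+\frac rn+\frac{(1-2\lambda)(\xi_j-y)}{2An}\biggr)+w(y),\\
 w(y)=\frac{2\omega_1y-ry^2}{2An^2},\qquad v(y)=\frac{y}{n\sqrt{2A}}.
\end{gather*}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{induced}]
Take $\eps_3(\eta)=\min\{\eps_0(\eta),\eta/14\}$, and write $L=L(\X)$ and
$S=S(\X)$. There are $\binom nr r!/\abs{\Aut(H^{[r]})}$ potential copies of
$H^{[r]}$. Averaging Theorem~\ref{mckayind} over them reduces the formula to
\begin{equation}\label{indgoal}
 C'+\log\E e^{L-S^2}=\Lambda_0+\Lambda_1+\Lambda_2+O(\zeta).
\end{equation}
We apply Lemma~\ref{key} to $L+cS$ for $c\in\{0,1,-1\}$. The first case gives the
main term, and the other two show that $S^2$ is negligible.

Put $\rho=n^{-1/2+4\eps}$ and $b_j=\delta\abs{a_j}+\rho$, where $a_j=\xi_j/(An)$
for $j\le r$ and $a_j=0$ for $j>r$. Then $B\le8\zeta$ by~\eqref{Irange}, so
$1/n\le b_j\le1$. Since $\abs{\xi_j}\le r$, we have
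$\norm v+\norm w=o(\rho)$ and $\norm{u_j-a_jy-w}\le\frac12\rho\,\delta\abs{a_j}$
for $j\le r$. The lemma therefore applies with all $q_{jk}=0$, the $j$th function
being $u_j+cv$ for $j\le r$ and zero otherwise.

Let $\beta=\rho\sum_{j\le r}b_j$. As $\rho^6r^4\le n^{-1+28\eps}\le\zeta$,
H\"older's inequality gives
\[
 \beta^2\le(\rho^6r^4B^2)^{1/3}=O(\zeta).
\]
In the second expression for $V$ in~\eqref{Vdef}, the subtracted term is at most
$\frac1n\bigl(\sum_{j\le r}b_j\bigr)^2\le\beta^2$. For $j\le r$,
\[
 \var(u_j+cv)=Ra_j^2+2a_j\av{y(w+cv)}+O(\rho^2+b_j^3).
\]
Summing over $j$, and using $r\rho^2\le\zeta$, we find that
\[
 \tfrac12V=\frac{R\,\omega_2}{2A^2n^2}+\frac{R\,\omega_1^2}{A^2n^3}
  -\frac{r\omega_1\av{y^3}}{2A^2n^3}+c\kappa+O(\zeta),
 \qquad\text{where }\kappa=\frac{\omega_1\av{yv}}{An}.
\]
Because $\delta\abs{\omega_1}/(An)\le\sum_{j\le r}b_j$, the second term is at
most $\beta^2$, and $\abs\kappa\le\beta$. Moreover,
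\[
 \sum_{j\le r}\av{u_j+cv}
 =-\frac{r^2R}{2An^2}-\frac{(1-2\lambda)R\,\omega_1}{2A^2n^2}.
\]
Lemma~\ref{key} now gives
\begin{equation}\label{three}
 C'+\log\E e^{L+cS}=\Lambda_0+\Lambda_1+\Lambda_2+c\kappa+O(\zeta).
\end{equation}

Define $\E_*Z=\E[Ze^L]/\E e^L$. By~\eqref{three} we have
$\E_*e^{\pm S}=e^{\pm\kappa+O(\zeta)}$, and so
\[
 0\le1-\E_*e^{-S^2}\le\E_*S^2\le\E_*\bigl[e^S+e^{-S}-2\bigr]
 =O(\kappa^2+\zeta)=O(\zeta).
\]
Together with the case $c=0$ of~\eqref{three}, this proves~\eqref{indgoal}.

The stated bound on $\Lambda_1$ follows from $\abs{\omega_t}\le r^{t+1}$ and
$R\le\delta^2$. Finally, \eqref{Irange} and H\"older's inequality give
$\delta\abs{\omega_1}/(An)\le r^{2/3}\zeta^{1/3}$, and hence
\[
 \abs{\Lambda_2}\le r^{2/3}\zeta^{1/3}
  \biggl(\frac{\delta}{An}+\frac{r\delta^2}{An^2}\biggr)
  =O(n^{-1/3+\eta/3+4\eps}).\qedhere
\]
\end{proof}

\end{document}
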